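\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{modelex}[thm]{Model example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ball}{\mathbf B}
\newcommand{\st}{:\;}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\Rad}{Radon}
\DeclareMathOperator{\Tv}{Tv}
\DeclareMathOperator{\Hel}{Helly}

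\title[Stability of Tverberg's theorem]{Optimal stability of the Tverberg and colorful Carath\'eodory theorems in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that any \(d\) points of a set \(P\) in a normed space can be split into two groups whose convex hulls are at distance at most \(\delta\). We prove that any \(Cdk\) points of \(P\) can then be split into \(k\) groups whose convex hulls meet a ball of radius \(C\delta\), and that the colorful Carath\'eodory theorem holds in \(P\) with \(Cd\) colors and error \(C\delta\). The constant \(C\) is absolute, and nothing is assumed about the norm, the dimension, or the diameter of \(P\). Up to the value of \(C\), the bounds are optimal for every set \(P\). We also obtain a colorful Helly theorem, a centerpoint theorem, a selection lemma, and weak \(\eps\)-nets of the same kind.

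As a consequence, we determine the order of the no-dimensional Carath\'eodory, Radon, Tverberg, and Helly errors of every normed space. They are governed by the least distortion with which \(\ell_1^n\) embeds into the space or into its dual.

The proof is a cutting-plane argument in which volume is replaced by the volume of the Minkowski sum with a suitable box.
\end{abstract}

\maketitle

\section{Introduction}

Radon's theorem splits any \(n+2\) points of \(\R^n\) into two groups with intersecting convex hulls. Tverberg's theorem \cite{Tv} does the same with \(k\) groups and \((n+1)(k-1)+1\) points. Together with B\'ar\'any's colorful Carath\'eodory theorem \cite{Bar}, it leads to the selection lemma and to weak \(\eps\)-nets \cite{ABFK}. These statements are exact, and their parameters depend on the dimension.

There is a parallel theory in which the dimension is absent and the conclusions are approximate. Its prototype is Maurey's lemma \cite{Pis}. It was developed in Euclidean spaces by Adiprasito, B\'ar\'any, Mustafa, and Terpai \cite{ABMT}, and in Banach spaces of type \(p>1\) by Ivanov \cite{Iv21,IvH}. Ivanov and Kadets \cite{IK} proved that each of these no-dimensional theorems holds precisely in the spaces of non-trivial type. They also showed that the powers in the known error estimates are optimal at the supremal type, and gave upper bounds in terms of infratype. Their upper and lower bounds match when the space is infinite-dimensional and its supremal infratype is attained. They do not determine the errors in general; the problem of doing so for Tverberg's theorem is posed in \cite{IvD}.

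The two theories have had different proofs. The exact one relies on linear dependence, and the approximate one on cancellation in averages of bounded vectors. We show that, up to absolute constants, both follow from a single hypothesis.

\begin{dfn}
Let \(d\ge2\) and \(\delta\ge0\). A subset \(P\) of a normed space has the \emph{\((d,\delta)\)-Radon property} if any \(d\) points of \(P\) can be split into two non-empty groups whose convex hulls are at distance at most \(\delta\).
\end{dfn}

Throughout the paper, points may be repeated. The space \(\R^n\) has the \((n+2,0)\)-Radon property. A set of diameter \(1\) in a space \(X\) of type \(p\) has the \((2n,T_p(X)n^{-1+1/p})\)-Radon property for every \(n\), where \(T_p(X)\) is the type constant. Thus a set with the Radon property need not be bounded, and it need not lie near any finite-dimensional flat.

Our main results are the following two theorems. In the introduction, \(C\) denotes an absolute constant.

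\begin{thm}[Stable Tverberg theorem]\label{thm:i-tv}
Let \(P\) have the \((d,\delta)\)-Radon property, and let \(k\ge2\). Any \(N\ge Cdk\) points of \(P\) can be split into \(k\) groups whose convex hulls meet a common ball of radius \(C\delta\).
\end{thm}

\begin{thm}[Stable colorful Carath\'eodory theorem]\label{thm:i-cc}
Let \(P\) have the \((d,\delta)\)-Radon property, let \(P_1,\dots,P_m\subset P\) with \(m\ge Cd\), and let \(a\in\bigcap_i\conv P_i\). Then there are \(x_i\in P_i\) such that
\[
 \dist\bigl(a,\conv\{x_1,\dots,x_m\}\bigr)\le C\delta .
\]
\end{thm}

Helly's theorem requires the dual hypothesis. We call a convex set \(B\subset X\) \emph{\((d,\delta)\)-flat} if, for all functionals \(f_1,\dots,f_d\) of norm at most one, the image of \(B\) under \((f_1,\dots,f_d)\) contains no axis-parallel cube of side greater than \(\delta\).

\begin{thm}[Stable colorful Helly theorem]\label{thm:i-helly}
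Let \(\mathcal F_1,\dots,\mathcal F_m\), \(m\ge Cd\), be finite non-empty families of convex subsets of a \((d,\delta)\)-flat set \(B\). Assume that \(K_1\cap\dots\cap K_m\ne\emptyset\) whenever \(K_i\in\mathcal F_i\) for all \(i\). Then, for some \(i\), a point of \(B\) is within distance \(C\delta\) of all members of \(\mathcal F_i\).
\end{thm}

These bounds cannot be improved for any individual set, apart from the constants.

\begin{thm}[Optimality]\label{thm:i-opt}
Let \(d\ge2\). If \(P\) does not have the \((d,\delta)\)-Radon property, then the conclusion of Theorem~\ref{thm:i-tv} fails in \(P\) for \(\lfloor dk/2\rfloor\) points and radius \(\delta/6\), and that of Theorem~\ref{thm:i-cc} fails for \(\lfloor d/2\rfloor\) colors and error \(\delta/2\). If \(B\) is not \((d,\delta)\)-flat, then the conclusion of Theorem~\ref{thm:i-helly} fails for \(\lfloor d/2\rfloor\) colors and error \(\delta/4\).
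\end{thm}

A centerpoint theorem, a selection lemma, and weak \(\eps\)-nets with error \(C\delta\) follow by the usual arguments; see Corollary~\ref{cor:chain}.

We now turn to the no-dimensional errors of a normed space \(X\ne\{0\}\) with closed unit ball \(\ball_X\). Each of them is the infimum of those \(\eta\) for which the corresponding statement below holds.
\begin{itemize}
\item \(\Car_X(n)\): for each bounded \(P\), every point of \(\conv P\) is within \(\eta\diam P\) of the convex hull of some \(n\) points of \(P\).
\item \(\Rad_X(2n,r)\): any \(r\) color classes of size \(2n\) and diameter at most \(D\) can be split into two groups, each containing half of every class, whose convex hulls are at distance at most \(\eta D\).
\item \(\Tv_X(r,k)\): any \(r\) color classes of size \(k\) and diameter at most \(D\) can be split into \(k\) transversals whose convex hulls meet a ball of radius \(\eta D\).
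\item \(\Tv^\circ_X(n,k)\): any \(nk\) points of a set of diameter \(D\) can be split into \(k\) groups whose convex hulls meet a ball of radius \(\eta D\).
\item \(\Hel_X(n)\): if any \(n\) members of a finite family of convex subsets of \(\ball_X\) intersect, then some point is within \(\eta\) of all of them.
\end{itemize}
Apart from the uncolored quantity \(\Tv^\circ_X\), these are the errors studied in \cite{IK}. A small perturbation shows that allowing repeated points does not change them. Put
\[
 \lambda_n(X)=\sup_{x_1,\dots,x_n\in\ball_X}\ \min_{\norm t_1=1}\ \Bigl\|\sum_{i=1}^n t_ix_i\Bigr\| .
\]
This sequence is non-increasing, and \(1/\lambda_n(X)\) is the least distortion of a linear embedding of \(\ell_1^n\) into \(X\).

\begin{thm}[The errors of an arbitrary normed space]\label{thm:i-space}
For every normed space \(X\ne\{0\}\), every \(k\ge2\), and every \(n\ge C\),
\begin{gather*}
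 \tfrac16\lambda_{2n}(X)\le \Car_X(n)\le C\lambda_{\lfloor n/C\rfloor}(X),\qquad
 \tfrac16\lambda_{2n}(X)\le \Tv^\circ_X(n,k)\le C\lambda_{\lfloor n/C\rfloor}(X),\\
 \tfrac16\lambda_{2n}(X^*)\le \Hel_X(n)\le C\lambda_{\lfloor n/C\rfloor}(X^*).
\end{gather*}
Moreover, \(\lambda_{2nr}(X)\le\Rad_X(2n,r)\le\lambda_{nr}(X)\) for all \(n,r\), and, for \(r\ge Ck\),
\[
 \tfrac16\lambda_{2r}(X)\le \Tv_X(r,k)\le Ck^2\lambda_{\lfloor r/(Ck)\rfloor}(X).
\]
\end{thm}

Type or infratype \(p\) gives \(\lambda_n(X)=O(n^{-1+1/p})\). If \(X\) is infinite-dimensional with supremal type \(p_X\), the Maurey--Pisier theorem \cite{MP} gives \(\lambda_n(X)\ge n^{-1+1/p_X}\). These two facts return the rates in \cite{IK}. Theorem~\ref{thm:i-space} also covers finite-dimensional spaces and spaces whose supremal type is not attained. It says that coordinate configurations in distorted copies of \(\ell_1^n\) are the only obstructions.

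Our constants are explicit but large, so for \(\delta=0\) we recover the classical theorems only up to a constant factor. The bounds for \(\Tv_X(r,k)\) match for each fixed \(k\), and we do not claim that their dependence on \(k\) is sharp.

Theorem~\ref{thm:i-tv} is a metric counterpart of the weak form of Eckhoff's partition conjecture \cite{Eck}, which asks whether the \(k\)-th Tverberg number of an abstract convexity space is at most \(Ck\) times its Radon number. Bukh \cite{Bukh} disproved the sharp form, and P\'alv\"olgyi \cite{Pal} proved linear growth in \(k\) with a large dependence on the Radon number; see \cite{CHJL,KS} for recent work. These results do not apply here, because passing to the \(\delta\)-neighborhood of the convex hull is not a closure operation. Every further application of the Radon property costs another \(\delta\), and the main difficulty is to keep these errors from accumulating.

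We deal with it on the dual side. Suppose that every transversal can be separated from \(a\), and consider the convex set of functionals which separate a given partial transversal. We add a constraint of an unused color and then discard an old one, so that the size of this set decreases by a fixed factor. This cannot go on forever. The scheme is modeled on Vaidya's cutting-plane method \cite{Vai}, and the cutting step is a version of Gr\"unbaum's inequality \cite{Gru}. To measure size we take the volume of the Minkowski sum with a box. Volumes of parallel bodies and intrinsic volumes were used as potentials in contextual search by Paes Leme and Schneider \cite{LS} and by Liu, Paes Leme, and Schneider \cite{LLS}. Our box is built from the barycentric coordinates of \(a\). With this choice the potential behaves as if the dimension were \(O(d)\), however large the color classes are.

\subsection*{Paper organization}
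Section~\ref{sec:prelim} contains notation and a volume lemma. The potential is studied in Section~\ref{sec:potential}, and the cutting-plane argument is carried out in Section~\ref{sec:core}. The Carath\'eodory-type theorems and the Helly theorem are deduced from it in Sections~\ref{sec:car} and~\ref{sec:helly}. Section~\ref{sec:lower} gives the examples behind the lower bounds, and Section~\ref{sec:space} gives the upper bounds for a normed space. The statements above are assembled in Section~\ref{sec:proofs}.

\section{Notation and convex-geometric preliminaries}\label{sec:prelim}

\subsection{Basic notation}
All spaces are real, and \([n]=\{1,\dots,n\}\). The \((d,\delta)\)-Radon property is equivalent to the following condition: for any \(x_1,\dots,x_d\in P\) there is \(t\in\R^d\) with
\begin{equation}\label{eq:radon}
 \sum_i t_i=0,\qquad \sum_i|t_i|=2,\qquad \Bigl\|\sum_i t_ix_i\Bigr\|\le\delta .
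\end{equation}

Let \(\Omega\) be a finite set. We regard vectors of \(\R^\Omega\) as functions on \(\Omega\). For \(K\subset\R^\Omega\) and \(T\subset\Omega\), we write \(K|_T\) for the coordinate projection of \(K\) to \(\R^T\), and \(\vol(K|_T)\) for its \(|T|\)-dimensional volume. By convention, \(\vol(K|_\emptyset)\) is \(1\) if \(K\ne\emptyset\) and \(0\) otherwise.

We use two standard forms of the Brunn--Minkowski inequality \cite{Sch}. The logarithm of the volume is concave with respect to Minkowski convex combinations, and the volumes of parallel hyperplane sections of a convex body form a log-concave function.

\subsection{Thin sets}
All cubes below are axis-parallel.

\begin{dfn}
A compact convex set \(K\subset\R^\Omega\) is \emph{\((d,\delta)\)-thin} if no projection \(K|_T\) with \(|T|=d\) contains a cube of side greater than \(\delta\).
\end{dfn}

In the language of \cite{ABCH}, this is a bound on the scale-sensitive, or fat-shattering, dimension of \(K\). Thinness passes to compact convex subsets, translates, and coordinate projections. The next lemma is a continuous form of the Sauer--Shelah lemma. Estimates of this kind go back to Vapnik and Chervonenkis \cite{VC} and to Rudelson and Vershynin \cite{RV}.

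\begin{lem}\label{lem:sauer}
If \(K\subset\R^\Omega\) is \((d,\delta)\)-thin, then
\[
 \vol K\le\sum_{T\subset\Omega,\ |T|<d}\delta^{|\Omega|-|T|}\vol(K|_T).
\]
\end{lem}

\begin{proof}
Fix \(s>\delta\). We prove the inequality with \(s\) in place of \(\delta\), assuming only that no projection to \(d\) coordinates contains a cube of side \(s\). We allow \(d=0\), in which case the assumption means that \(K\) is empty. The cases \(d=0\) and \(\Omega=\emptyset\) are trivial, and we use induction on \(|\Omega|\).

Fix \(x\in\Omega\), and put \(\Omega'=\Omega\setminus\{x\}\) and \(K'=K\cap(K-se_x)\). Comparing chords parallel to \(e_x\), we get
\[
 \vol K\le s\vol(K|_{\Omega'})+\vol K'.
\]
By induction, the first term is at most the part of the required sum with \(x\notin T\). Let \(K_u\subset\R^{\Omega'}\) be the slice of \(K\) at height \(u\). The slice of \(K'\) at this height is \(K_u\cap K_{u+s}\). If its projection to some \(d-1\) coordinates contained a cube \(Q\) of side \(s\), then by convexity a projection of \(K\) would contain \(Q\times[u,u+s]\). Hence the induction hypothesis with \(d-1\) applies, and
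\[
 \vol K'\le\sum_{T\subset\Omega',\ |T|<d-1}s^{|\Omega'|-|T|}\int\vol(K_u|_T)\,du .
\]
The integral equals \(\vol(K|_{T\cup\{x\}})\), so we obtain the remaining part of the sum.
\end{proof}

\section{The potential}\label{sec:potential}

Let \(\omega=(\omega_x)_{x\in\Omega}\) be positive weights. Put \(\omega^T=\prod_{x\in T}\omega_x\) and \(Q_\omega=\prod_{x\in\Omega}[0,1/\omega_x]\). For a compact convex set \(K\subset\R^\Omega\), define
\begin{equation}\label{eq:Z}
 Z_\omega(K)=\sum_{T\subset\Omega}\omega^T\vol(K|_T)=\omega^\Omega\vol(K+Q_\omega).
\end{equation}
The second equality follows by adding the edges of the box one at a time, since for compact convex \(L\) we have \(\vol(L+[0,s]e_x)=\vol L+s\vol(L|_{\Omega\setminus\{x\}})\). The first expression shows that \(Z_\omega(K)\) is non-decreasing in \(K\) and in \(\omega\), and that \(Z_\omega(K)\ge1\) if \(K\ne\emptyset\). The second shows that \(\log Z_\omega\) is concave with respect to Minkowski convex combinations.

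Let \(K\ne\emptyset\). Choose a random pair \((T,y)\), where \(T\subset\Omega\) and \(y\in K|_T\), with density \(\omega^T/Z_\omega(K)\) with respect to the Lebesgue measure on \(\R^T\). We call
\[
 S=\{f\in K\st f|_T=y\}
\]
the \emph{random section} of \(K\). It is non-empty, and for each compact convex \(K'\subset K\),
\begin{equation}\label{eq:hit}
 \PP(S\cap K'\ne\emptyset)=Z_\omega(K')/Z_\omega(K).
\end{equation}
For \(x\in\Omega\), put
\[
 \alpha_x=\min_{f\in S}f(x),\qquad \beta_x=\max_{f\in S}f(x),\qquad
 b_x=\EE\alpha_x,\qquad \ell_x=\EE(\beta_x-\alpha_x).
\]
The number \(\EE|T|\) plays the role of the dimension of \(K\).

\begin{lem}\label{lem:dim}
For \(t>0\) we have \(Z_\omega(tK)\ge t^{\EE|T|}Z_\omega(K)\). If \(K\) is \((d,\delta)\)-thin, then
\begin{equation}\label{eq:doubling}
 Z_\omega(tK)\le t^d\exp\Bigl(t\delta\sum_x\omega_x\Bigr)Z_\omega(K)\qquad\text{for }t\ge1,
\end{equation}
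and \(\EE|T|\le d+3\delta\sum_x\omega_x\).
\end{lem}

\begin{proof}
We have \(Z_\omega(tK)=Z_\omega(K)\,\EE t^{|T|}\), so the first claim is Jensen's inequality. The projections of \(tK\) are \((d,t\delta)\)-thin. By Lemma~\ref{lem:sauer},
\[
 Z_\omega(tK)\le\sum_{U\subset\Omega}\omega^U\sum_{V\subset U,\ |V|<d}(t\delta)^{|U|-|V|}t^{|V|}\vol(K|_V)
 \le t^d\prod_x(1+t\delta\omega_x)\,Z_\omega(K).
\]
This gives \eqref{eq:doubling}. For the last claim, take \(t=2\) in both inequalities and use \(2/\log 2<3\).
\end{proof}

\begin{lem}\label{lem:section}
For every \(x\in\Omega\), the following hold.
\begin{enumerate}[(i)]
\item \(\omega_x\ell_x=\PP(x\in T)\).
\item If \(\omega'\) is obtained by adding \(\theta>0\) to \(\omega_x\), then \(Z_{\omega'}(K')\le Z_\omega(K')+\theta\ell_xZ_\omega(K)\) for every compact convex \(K'\subset K\).
\item \(\PP(\alpha_x\le b_x)\ge1/e\).
\end{enumerate}
\end{lem}

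\begin{proof}
If \(x\in T\), then \(\alpha_x=\beta_x\). Otherwise, \(\beta_x-\alpha_x\) is the length of the chord of \(K|_{T\cup\{x\}}\) over \(y\). By Fubini's theorem,
\[
 \ell_xZ_\omega(K)=\sum_{U\not\ni x}\omega^U\vol(K|_{U\cup\{x\}}).
\]
Multiplying by \(\omega_x\) gives (i). The difference \(Z_{\omega'}(K')-Z_\omega(K')\) is \(\theta\) times the same sum for \(K'\), which gives (ii).

By \eqref{eq:hit}, the distribution function of \(\alpha_x\) is
\[
 G(u)=Z_\omega\bigl(K\cap\{f(x)\le u\}\bigr)/Z_\omega(K).
\]
It is positive and log-concave for \(u\ge\min_Kf(x)\). As for any distribution function, \(\PP(G(\alpha_x)\le v)\le v\) for \(v\in[0,1]\). By Jensen's inequality,
\[
 \log G(b_x)\ge\EE\log G(\alpha_x)\ge\int_0^1\log v\,dv=-1 .\qedhere
\]
\end{proof}

\section{A colorful Helly theorem for coordinate half-spaces}\label{sec:core}

The following statement is the source of our main upper bounds.

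\begin{thm}\label{thm:core}
Let \(\Omega=\Omega_1\sqcup\dots\sqcup\Omega_m\) be a partition of a finite set into non-empty parts, and let \(F\subset\R^\Omega\) be \((d,\delta)\)-thin, where \(d\ge1\), \(\delta>0\), and \(m\ge600d\). Assume that for every choice of \(x_i\in\Omega_i\), \(i\in[m]\), some \(f\in F\) satisfies \(f(x_i)\ge7200\delta\) for all \(i\). Then there are \(i\in[m]\) and \(f\in F\) such that \(f>0\) on \(\Omega_i\).
\end{thm}

\subsection{Configurations}
Put
\[
 n=300d,\qquad \sigma=3600\delta,\qquad \rho=2\sigma .
\]
After discarding colors and projecting \(F\), we may assume that \(m=2n\). Suppose that the conclusion fails. Separating \(F|_{\Omega_i}\) from the open positive orthant, we find a probability vector \((\mu_x)_{x\in\Omega_i}\) such that
\begin{equation}\label{eq:mean}
 \sum_{x\in\Omega_i}\mu_xf(x)\le0\qquad\text{for all }f\in F,\ i\in[m].
\end{equation}
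We discard the points with \(\mu_x=0\) and project \(F\) once more. The hypotheses are preserved.

A \emph{configuration} consists of a set \(J\subset[m]\), points \(x_j\in\Omega_j\), and numbers \(s_j\ge\sigma\), for \(j\in J\). Its body and its weights are
\[
 K=\{f\in F\st f(x_j)\ge\rho-s_j\text{ for all }j\in J\},\qquad
 \omega_x=\begin{cases}\mu_x/\sigma+1/s_j,& x=x_j,\ j\in J,\\ \mu_x/\sigma,&\text{otherwise.}\end{cases}
\]
Its \emph{value} is \(Z_\omega(K)\). By the hypothesis of the theorem, \(K\) contains a function \(f^*\) with \(f^*(x_j)\ge\rho\) for all \(j\in J\). In particular, the value is at least \(1\). Since \(\sum_x\omega_x\le4n/\sigma\), Lemma~\ref{lem:dim} shows that the random section of \(K\) satisfies
\begin{equation}\label{eq:ET}
 \EE|T|\le d+\frac{12n\delta}{\sigma}=\frac n{150}.
\end{equation}

\subsection{Adding a constraint}

\begin{lem}\label{lem:add}
A configuration with \(|J|=n\) can be extended by one color so that its value is multiplied by at most \(3/4\).
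\end{lem}

\begin{proof}
There are \(n\) colors outside \(J\). By \eqref{eq:ET}, one of them, say \(i\), satisfies \(\EE|T\cap\Omega_i|\le1/150\). Lemma~\ref{lem:section}(i) gives
\[
 \sum_{x\in\Omega_i}\mu_x\ell_x=\sigma\sum_{x\in\Omega_i}\PP(x\in T)\le\frac\sigma{150}.
\]
Apply \eqref{eq:mean} to any element of the random section. This gives \(\sum_{x\in\Omega_i}\mu_x\alpha_x\le0\), and hence \(\sum_{x\in\Omega_i}\mu_xb_x\le0\). Therefore some \(x\in\Omega_i\) satisfies \(b_x+40\ell_x<\sigma\). Extend the configuration by
\[
 x_i=x,\qquad s_i=\sigma+20\ell_x .
\]
The new body is \(K'=K\cap\{f(x)\ge\rho-s_i\}\), and \(\rho-s_i=\sigma-20\ell_x>b_x+20\ell_x\). By \eqref{eq:hit}, Lemma~\ref{lem:section}(iii), and Markov's inequality,
\[
 \frac{Z_\omega(K')}{Z_\omega(K)}=\PP(\beta_x\ge\rho-s_i)
 \le\PP(\alpha_x>b_x)+\PP(\beta_x-\alpha_x>20\ell_x)\le1-\frac1e+\frac1{20}.
\]
The weight of \(x\) grows by \(1/s_i\). By Lemma~\ref{lem:section}(ii), this adds at most \(\ell_x/s_i\le1/20\) to the ratio. It remains to note that \(1-1/e+1/10<3/4\).
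\end{proof}

\subsection{Removing a constraint}

\begin{lem}\label{lem:drop}
From a configuration with \(|J|=n+1\) one can remove one color so that its value is multiplied by at most \(5/4\).
\end{lem}

\begin{proof}
We keep the weights \(\omega\) fixed, since decreasing a weight at the end can only decrease the value. Write \(Z=Z_\omega\) and \(h_j=\rho-s_j\).

\emph{Step 1: the choice of the color.} For \(u\in(-\infty,\rho]^J\), put
\[
 \psi(u)=\log Z\bigl(\{f\in F\st f(x_j)\ge u_j\text{ for all }j\in J\}\bigr).
\]
This function is finite, concave, and non-increasing in each variable, and \(h\) is an interior point of its domain. Hence there are \(\gamma_j\ge0\) such that
\begin{equation}\label{eq:super}
 \psi(u)\le\psi(h)-\sum_{j\in J}\gamma_j(u_j-h_j)\qquad\text{for all }u\in(-\infty,\rho]^J .
\end{equation}
Let \(g\in K\), and let \(t>0\) be small. The set \((1-t)K+tg\) lies in \(F\) and satisfies the constraints with \(u_j=h_j+t(g(x_j)-h_j)\). By Lemma~\ref{lem:dim} and the translation invariance of \(Z\), we have \(\psi(u)\ge\psi(h)+\EE|T|\log(1-t)\). Comparing this with \eqref{eq:super} and letting \(t\to0\), we obtain
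\begin{equation}\label{eq:homothety}
 \sum_{j\in J}\gamma_j\bigl(g(x_j)-h_j\bigr)\le\EE|T|\qquad\text{for every }g\in K .
\end{equation}
Taking \(g=f^*\) gives \(\sum_j\gamma_js_j\le\EE|T|\). Taking \(g\) in the random section, using \(\alpha_{x_j}\le g(x_j)\), and averaging gives \(\sum_j\gamma_j(b_{x_j}-h_j)\le\EE|T|\). Put
\[
 a_j=\EE\beta_{x_j}-h_j+s_j .
\]
By Lemma~\ref{lem:section}(i), \(\ell_{x_j}\le1/\omega_{x_j}\le s_j\). Thus \(s_j\le a_j\le b_{x_j}-h_j+2s_j\), and \eqref{eq:ET} yields
\[
 \sum_{j\in J}\gamma_ja_j\le3\,\EE|T|\le n/50 .
\]
Fix \(j\) with \(\gamma_ja_j\le1/50\), and write \(x=x_j\) and \(a=a_j\).

\emph{Step 2: the effect of the removal.} Let \(L\) be the body obtained by omitting the \(j\)-th constraint. For \(v\in\R\), define
\[
 G(v)=\frac{Z\bigl(L\cap\{f(x)\ge h_j+v\}\bigr)}{Z(K)},\qquad
 H(v)=\frac{\omega^\Omega\vol\bigl((L+Q_\omega)\cap\{f(x)\ge h_j+v\}\bigr)}{Z(K)} .
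\]
Our goal is to bound \(H(-\infty)=Z(L)/Z(K)\). The side of \(Q_\omega\) in the direction \(x\) is at most \(s_j\le a\), so \eqref{eq:Z} implies
\[
 H(v+a)\le G(v)\le H(v).
\]
Clearly, \(G(0)=1\). By \eqref{eq:super}, \(G(-2a)\le e^{2\gamma_ja}\le e^{1/25}<21/20\). The random variable \(\beta_x-h_j\) is non-negative and has mean at most \(a\), so \eqref{eq:hit} and Markov's inequality give \(G(2a)\le1/2\). Consequently,
\[
 H(-a)\le\frac{21}{20},\qquad H(0)\ge1,\qquad H(3a)\le\frac12 .
\]

We have \(H(v)=\int_v^\infty\phi\), where \(\phi\) is log-concave, being proportional to the volumes of parallel sections of \(L+Q_\omega\). The last display shows that there are \(v_0\in[0,3a]\) and \(v_1\in[-a,0]\) with
\[
 \phi(v_0)\ge\frac1{6a},\qquad \phi(v_1)\le\frac1{20a}.
\]
Thus \(0<v_0-v_1\le4a\) and \(\phi(v_0)\ge e\,\phi(v_1)\). By log-concavity, \(\phi(v)\le\phi(v_1)e^{(v-v_1)/(4a)}\) for \(v\le v_1\). Therefore,
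\[
 H(-\infty)\le H(-a)+\int_{-\infty}^{v_1}\phi\le\frac{21}{20}+\frac{4a}{20a}=\frac54 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Start with any configuration with \(|J|=n\), and apply Lemmas~\ref{lem:add} and~\ref{lem:drop} alternately. Each round multiplies the value by at most \(15/16\). This is impossible, because every value is at least \(1\).
\end{proof}

\section{Carath\'eodory-type upper bounds}\label{sec:car}

Throughout this section, \(P\) is a subset of a normed space \(X\) with the \((d,\delta)\)-Radon property.

\subsection{The colorful Carath\'eodory theorem}

\begin{thm}\label{thm:cc}
Let \(P_1,\dots,P_m\subset P\), where \(m\ge600d\), and let \(R\ge0\). If the ball \(a+R\ball_X\) meets every \(\conv P_i\), then there are \(x_i\in P_i\) such that
\[
 \dist\bigl(a,\conv\{x_1,\dots,x_m\}\bigr)\le R+7200\delta .
\]
\end{thm}

\begin{proof}
We may assume that the sets \(P_i\) are finite. There are then finitely many transversals, so the case \(\delta=0\) follows from the case \(\delta>0\). Let \(\Omega\) be the disjoint union of the sets \(P_i\), and put
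\[
 F=\bigl\{(f(x-a)-R)_{x\in\Omega}\st f\in\ball_{X^*}\bigr\}.
\]
This set is compact and convex. Given \(d\) coordinates, choose \(t\) as in \eqref{eq:radon}. The linear form with coefficients \(t\) varies by at most \(2\delta\) on the corresponding projection of \(F\), while on a cube of side \(s\) it varies by \(2s\). Hence \(F\) is \((d,\delta)\)-thin.

No element of \(F\) is positive on a whole class \(P_i\), because \(\conv P_i\) meets the ball. By Theorem~\ref{thm:core}, there is a transversal \(x_1,\dots,x_m\) for which no \(f\in\ball_{X^*}\) satisfies \(f(x_i-a)\ge R+7200\delta\) for all \(i\). The separation theorem gives the required bound.
\end{proof}

\subsection{Tverberg's theorem}
We adapt Sarkaria's reduction \cite{Sar}. An \(\ell_1\)-sum is used so that the error does not depend on the number of parts.

\begin{thm}\label{thm:tv}
Any \(N\ge1200dk\) points of \(P\) can be split into \(k\) groups whose convex hulls meet a ball of radius \(14400\delta\).
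\end{thm}

\begin{proof}
Let the points be \(x_1,\dots,x_N\), and replace \(X\) by their span. Put \(q=2k\), and fix \(M>0\). Equip \((X\oplus\R)^q\) with the norm \(\sum_j(\norm{y_j}+M|\tau_j|)\), and let \(Y\) be its quotient by the diagonal subspace. Denote by \(v_{ij}\in Y\) the class of the vector with \((x_i,1)\) in the \(j\)-th place and zeros elsewhere. Then \(\sum_jv_{ij}=0\) for each \(i\).

Among any \(qd\) vectors \(v_{ij}\), some \(d\) have the same index \(j\). Applying \eqref{eq:radon} to the corresponding points \(x_i\), we see that the set of all \(v_{ij}\) has the \((qd,\delta)\)-Radon property in \(Y\). Apply Theorem~\ref{thm:cc} to the \(N\ge600qd\) color classes \(\{v_{i1},\dots,v_{iq}\}\) and to the origin. We get a partition \([N]=S_1\sqcup\dots\sqcup S_q\), a probability vector \(w\), and a pair \((z,\tau)\in X\oplus\R\) such that
\[
 \sum_{j=1}^q\Bigl(\Bigl\|\sum_{i\in S_j}w_ix_i-z\Bigr\|+M\Bigl|\sum_{i\in S_j}w_i-\tau\Bigr|\Bigr)\le7200\delta .
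\]
Let \(M\to\infty\) along a sequence for which the partition is constant and \(w\) and \(z\) converge. In the limit, every \(S_j\) has weight \(1/q\). The point \(z_j=q\sum_{i\in S_j}w_ix_i\) then lies in the convex hull of the \(j\)-th group, and
\[
 \frac1q\sum_{j=1}^q\norm{z_j-qz}\le7200\delta .
\]
At least \(k\) of the points \(z_j\) are within \(14400\delta\) of \(qz\). Keep \(k\) such groups, and add the remaining points to one of them.
\end{proof}

\subsection{Centerpoints, selection, and weak nets}
The proof of the next statement follows the classical arguments of \cite{Bar,ABFK}.

\begin{cor}\label{cor:chain}
Suppose that \(P\) consists of \(n\) points. Put \(m=600d\) and \(R=21600\delta\).
\begin{enumerate}[(i)]
\item Some ball of radius \(R\) meets \(\conv A\) for every \(A\subset P\) with \(|A|\ge(1-\frac1{4m})n\).
\item If \(n\ge m\), then some ball of radius \(R\) meets the convex hulls of at least \((4em)^{-m}\binom nm\) of the \(m\)-point subsets of \(P\).
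\item For \(0<\eps<1\), there are at most \((4em/\eps)^m\) balls of radius \(R\) such that \(\conv A\) meets one of them whenever \(A\subset P\) and \(|A|\ge\eps n\).
\end{enumerate}
\end{cor}

\begin{proof}
Put \(k=\lfloor n/(2m)\rfloor\). In (i), if \(n<4m\), then \(A=P\). Otherwise \(k>n/(4m)\), so \(A\) contains one of the \(k\) groups given by Theorem~\ref{thm:tv}.

For (ii), suppose first that \(k\ge m\). By Theorem~\ref{thm:cc}, any \(m\) of the \(k\) groups have a transversal whose convex hull is within \(R\) of the center given by Theorem~\ref{thm:tv}. This produces at least \(\binom km\ge(n/(4m^2))^m\) different subsets. If \(k<m\), then \(n/(4m^2)<1\), and a single subset gives the same lower bound. Now use \(\binom nm\le(en/m)^m\).

In (iii), if \(\eps n<m\), take the balls centered at the points of \(P\). Otherwise, as long as the convex hull of some \(A\) with \(|A|\ge\eps n\) misses all the chosen balls, add the ball which the proof of (ii) gives for \(A\). It meets the convex hulls of at least \((\eps n/(4m^2))^m\) of the \(m\)-point subsets that were not met before. Hence the process stops after at most \((4em/\eps)^m\) steps.
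\end{proof}

\section{Helly upper bounds}\label{sec:helly}

In Helly's theorem the roles are reversed: the coordinates are affine functions, and the thin set consists of points of \(B\).

\begin{thm}\label{thm:helly}
Theorem~\ref{thm:i-helly} holds for \(m\ge600d\) with error \(7200\delta\).
\end{thm}

\begin{proof}
Choose a point in each intersection \(K_1\cap\dots\cap K_m\) with \(K_i\in\mathcal F_i\), and let \(B_0\subset B\) be the convex hull of these finitely many points. We look for the required point in \(B_0\). By compactness, it suffices to treat \(\delta>0\). Put \(\rho=7200\delta\).

Suppose that for every \(i\) and every \(y\in B_0\) some \(K\in\mathcal F_i\) satisfies \(\dist(y,K)>\rho\). By separation, there is a \(1\)-Lipschitz affine function \(g\) with \(g\ge\rho\) on \(K\) and \(g(y)<0\). Since \(B_0\) is compact, we may choose for each \(i\) a finite set \(\Omega_i\) of such functions so that \(\min_{g\in\Omega_i}g<0\) on \(B_0\). Let \(\Omega\) be the disjoint union of these sets, and put
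\[
 F=\bigl\{(g(y))_{g\in\Omega}\st y\in B_0\bigr\}.
\]
This set is \((d,\delta)\)-thin, because \(B\) is \((d,\delta)\)-flat. Any functions \(g_i\in\Omega_i\), \(i\in[m]\), come from sets \(K_i\in\mathcal F_i\), and all of them are at least \(\rho\) at the chosen common point of these sets. By Theorem~\ref{thm:core}, there are \(i\) and \(y\in B_0\) such that \(g(y)>0\) for all \(g\in\Omega_i\). This contradicts the choice of \(\Omega_i\).
\end{proof}

\section{Lower bounds}\label{sec:lower}

The examples below are variants of the coordinate configurations of \cite{IK,IvH}.

\begin{modelex}[Independent points]\label{ex:ind}
We call \(x_1,\dots,x_N\in X\) \emph{\(\lambda\)-independent} if
\[
 \Bigl\|\sum_it_ix_i\Bigr\|\ge\lambda\norm t_1\qquad\text{whenever }\sum_it_i=0 .
\]
\end{modelex}

\begin{lem}\label{lem:ind}
Let \(x_1,\dots,x_N\) be \(\lambda\)-independent.
\begin{enumerate}[(i)]
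\item Their centroid is at distance at least \(\lambda\) from the convex hull of any \(\lfloor N/2\rfloor\) of them.
\item Suppose that \(k\) groups are formed from these points, and that each \(x_i\) occurs in at most \(2k/3\) groups. Then a ball meeting the convex hulls of all the groups has radius at least \(\lambda/3\).
\end{enumerate}
\end{lem}

\begin{proof}
A probability vector supported on at most half of the coordinates is at \(\ell_1\)-distance at least \(1\) from the uniform one. This proves (i).

For (ii), let \(u_j\) be the coefficient vector of a point of the ball in the convex hull of the \(j\)-th group. The average over \(j\) of the \(u_1\)-mass of the support of \(u_j\) is at most \(2/3\). Hence \(\norm{u_1-u_j}_1\ge2/3\) for some \(j\), and the two corresponding points are at distance at least \(2\lambda/3\).
\end{proof}

\begin{modelex}[Sets over a cube]\label{ex:cube}
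Let \(d\ge2\), and let \(g_1,\dots,g_d\) be \(1\)-Lipschitz affine functions such that the image of a convex set \(B\) under \((g_1,\dots,g_d)\) contains \([0,s]^d\). Put
\[
 K_i=\Bigl\{x\in B\st g_i(x)\ge s,\ \ \frac1d\sum_jg_j(x)\le\frac s2\Bigr\},\qquad i\in[d].
\]
\end{modelex}

\begin{lem}\label{lem:cube}
Any \(\lfloor d/2\rfloor\) of the sets \(K_i\) intersect, and every point of \(X\) is at distance at least \(s/4\) from one of them.
\end{lem}

\begin{proof}
If \(|I|\le d/2\), a point of \(B\) mapped to \(s\sum_{i\in I}e_i\) lies in \(K_i\) for all \(i\in I\). If \(y\) is within \(\eta\) of every \(K_i\), then \(s-\eta\le\frac1d\sum_jg_j(y)\le s/2+\eta\).
\end{proof}

\section{Upper bounds for a normed space}\label{sec:space}

Let \(x_1,\dots,x_{2d}\) be points such that \(\norm{x_{2i-1}-x_{2i}}\le D\) for \(i\in[d]\). By the definition of \(\lambda_d(X)\), there is \(t\in\R^d\) with
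\begin{equation}\label{eq:pair}
 \norm t_1=1,\qquad \Bigl\|\sum_it_i(x_{2i-1}-x_{2i})\Bigr\|\le\lambda_d(X)D .
\end{equation}
Thus every set of diameter \(D\) has the \((2d,\lambda_d(X)D)\)-Radon property.

In the definition of \(\Tv_X(r,k)\), the color classes may be far from each other. We will therefore use the same coefficients in all transversals, which requires the following lemma.

\begin{lem}\label{lem:product}
Let \(N=6kd\), and let \(y_{ij}\in\ball_X\) for \(i\in[N]\) and \(j\in[k]\). Then there is \(t\in\R^N\) with \(\norm t_1=1\) and
\[
 \sum_{j=1}^k\Bigl\|\sum_{i=1}^Nt_iy_{ij}\Bigr\|\le32k^2\lambda_d(X).
\]
\end{lem}

\begin{proof}
Fix \(\delta>2\lambda_d(X)\). The origin-symmetric sets
\[
 F_j=\{(f(y_{ij}))_{i\in[N]}\st f\in\ball_{X^*}\}
\]
are \((d,\delta)\)-thin, by the argument used in Theorem~\ref{thm:cc}. The sum to be estimated is the support function of \(F=F_1+\dots+F_k\) at \(t\).

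Let \(Q=[-2k\delta,2k\delta]^N\). Take a maximal family of translates of \(\frac18F_j+Q\) with centers in \(F_j\) and disjoint interiors. They lie in \(\frac98F_j+Q\). Apply \eqref{eq:Z} and \eqref{eq:doubling} to \(\frac18F_j\), with dilation factor \(9\) and all weights equal to \(1/(4k\delta)\). We see that the family has at most \(9^de^{9N/(32k)}\) members. By maximality, that many translates of \(\frac14F_j+2Q\) cover \(F_j\). Hence \(F\) is covered by at most \(9^{kd}e^{9N/32}\) translates of \(\frac14F+2kQ\).

If \(8kQ\subset F\), then \(\frac14F+2kQ\subset\frac12F\), and comparing volumes gives \(2^N\le9^{kd}e^{9N/32}\). This is false for \(N=6kd\). Therefore \(F\) does not contain the cube \(8kQ\), and its support function is less than \(16k^2\delta\) at some \(t\) with \(\norm t_1=1\). Let \(\delta\) decrease to \(2\lambda_d(X)\).
\end{proof}

\begin{thm}\label{thm:space}
For every normed space \(X\), every \(d\ge1\), and every \(k\ge2\),
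\begin{align*}
 \Car_X(n)&\le7200\,\lambda_d(X)&&\text{if }n\ge1200d,\\
 \Tv_X^\circ(n,k)&\le14400\,\lambda_d(X)&&\text{if }n\ge2400d,\\
 \Hel_X(n)&\le14400\,\lambda_d(X^*)&&\text{if }n\ge600d,\\
 \Tv_X(r,k)&\le460800\,k^2\lambda_d(X)&&\text{if }r\ge7200kd .
\end{align*}
Also, \(\Rad_X(2n,r)\le\lambda_{nr}(X)\) for all \(n,r\).
\end{thm}

\begin{proof}
By \eqref{eq:pair}, the first bound follows from Theorem~\ref{thm:cc} with equal color classes, and the second from Theorem~\ref{thm:tv}. Given \(f_1,\dots,f_d\in\ball_{X^*}\), choose \(t\) with \(\norm t_1=1\) and \(\norm{\sum_it_if_i}\le\lambda_d(X^*)\). This shows that \(\ball_X\) is \((d,2\lambda_d(X^*))\)-flat. The third bound now follows from Theorem~\ref{thm:helly} with equal families.

For the Radon bound, pair the points inside each color class, apply \eqref{eq:pair} to the \(nr\) pairs, and split each pair according to the sign of \(t_i\).

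Finally, let \(\{z_{i,1},\dots,z_{i,k}\}\), \(i\in[r]\), be color classes of diameter at most \(D\), with centroids \(c_i\). Equip \(X^k\) with the \(\ell_1\)-sum norm, and let \(P_i\subset X^k\) consist of the \(k\) cyclic shifts of \((z_{i,1}-c_i,\dots,z_{i,k}-c_i)\). These shifts add up to zero, and their entries have norm at most \(D\). Lemma~\ref{lem:product}, applied to differences of pairs, shows that \(\bigcup_iP_i\) has the \((12kd,64k^2\lambda_d(X)D)\)-Radon property. By Theorem~\ref{thm:cc}, there are cyclic permutations \(\pi_i\) of \([k]\) and a probability vector \(w\) such that
\[
 \sum_{j=1}^k\Bigl\|\sum_{i=1}^rw_iz_{i,\pi_i(j)}-\sum_{i=1}^rw_ic_i\Bigr\|\le7200\cdot64\,k^2\lambda_d(X)D .
\]
The transversals \(\{z_{i,\pi_i(j)}\st i\in[r]\}\), \(j\in[k]\), and the center \(\sum_iw_ic_i\) are as required.
\end{proof}

\section{Proofs of the theorems from the introduction}\label{sec:proofs}

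\begin{proof}[Proof of Theorems~\ref{thm:i-tv}, \ref{thm:i-cc}, and~\ref{thm:i-helly}]
These follow from Theorem~\ref{thm:tv}, Theorem~\ref{thm:cc} with \(R=0\), and Theorem~\ref{thm:helly}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:i-opt}]
If \eqref{eq:radon} fails for \(x_1,\dots,x_d\in P\), then by compactness these points are \(\lambda\)-independent for some \(\lambda>\delta/2\). Since \(\lfloor2k/3\rfloor\ge k/2\), we can list \(\lfloor dk/2\rfloor\) points using each \(x_i\) at most \(2k/3\) times. Lemma~\ref{lem:ind}(ii) gives the first claim. The second is Lemma~\ref{lem:ind}(i), with all color classes equal to \(\{x_1,\dots,x_d\}\). The third is Lemma~\ref{lem:cube}, with all families equal to \(\{K_1,\dots,K_d\}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:i-space}]
The upper bounds follow from Theorem~\ref{thm:space} and the monotonicity of \(\lambda_n\).

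For the lower bounds, note that if \(0<\lambda<\lambda_N(X)\), then \(\ball_X\) contains \(\lambda\)-independent points \(x_1,\dots,x_N\), and their diameter is at most \(2\). With \(N=2n\), Lemma~\ref{lem:ind}(i) gives \(\Car_X(n)\ge\lambda/2\). With \(N=2nr\), divide the points into \(r\) classes of size \(2n\). Disjoint groups have convex hulls at distance at least \(2\lambda\), so \(\Rad_X(2n,r)\ge\lambda\). With \(N=2r\), let the \(i\)-th color class consist of \(\lfloor k/2\rfloor\) copies of \(x_{2i-1}\) and \(\lceil k/2\rceil\) copies of \(x_{2i}\). Since \(\lceil k/2\rceil\le2k/3\), Lemma~\ref{lem:ind}(ii) shows that both \(\Tv_X(r,k)\) and \(\Tv_X^\circ(r,k)\) are at least \(\lambda/6\).

Finally, let \(0<\lambda<\lambda_{2n}(X^*)\). There are \(f_1,\dots,f_{2n}\in\ball_{X^*}\) with \(\norm{\sum_it_if_i}\ge\lambda\norm t_1\) for all \(t\). The left-hand side is the support function of the image of \(\ball_X\) under \((f_1,\dots,f_{2n})\). This convex image therefore contains the open cube \((-\lambda,\lambda)^{2n}\), and Lemma~\ref{lem:cube} gives \(\Hel_X(n)\ge\lambda/2\).
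\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMT} K.~Adiprasito, I.~B\'ar\'any, N.~H.~Mustafa, and T.~Terpai, \emph{Theorems of Carath\'eodory, Helly, and Tverberg without dimension}, Discrete Comput. Geom. 64 (2020), 233--258.

\bibitem{ABFK} N.~Alon, I.~B\'ar\'any, Z.~F\"uredi, and D.~J.~Kleitman, \emph{Point selections and weak \(\eps\)-nets for convex hulls}, Combin. Probab. Comput. 1 (1992), 189--200.

\bibitem{ABCH} N.~Alon, S.~Ben-David, N.~Cesa-Bianchi, and D.~Haussler, \emph{Scale-sensitive dimensions, uniform convergence, and learnability}, J. ACM 44 (1997), 615--631.

\bibitem{Bar} I.~B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. 40 (1982), 141--152.

\bibitem{Bukh} B.~Bukh, \emph{Radon partitions in convexity spaces}, arXiv:1009.2384.

\bibitem{CHJL} M.~Cho, A.~F.~Holmsen, A.~Jung, and H.~Liu, \emph{Strong invariants and Tverberg numbers in convexity spaces}, arXiv:2607.29403.

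\bibitem{Eck} J.~Eckhoff, \emph{The partition conjecture}, Discrete Math. 221 (2000), 61--78.

\bibitem{Gru} B.~Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. 10 (1960), 1257--1261.

\bibitem{Iv21} G.~Ivanov, \emph{No-dimension Tverberg's theorem and its corollaries in Banach spaces of type \(p\)}, Bull. Lond. Math. Soc. 53 (2021), 631--641.

\bibitem{IvD} G.~Ivanov, \emph{No-dimensional results of combinatorial convexity. Dimension strikes back}, arXiv:2602.20035.

\bibitem{IvH} G.~Ivanov, \emph{On Banach spaces with the Helly approximation property}, arXiv:2603.22743.

\bibitem{IK} G.~Ivanov and V.~Kadets, \emph{Optimality of no-dimensional bounds in Banach spaces}, arXiv:2607.04093.

\bibitem{KS} C.~Keller and S.~Smorodinsky, \emph{A colorful extension of VC-dimension and geometric applications}, arXiv:2607.10496.

\bibitem{LLS} A.~Liu, R.~Paes Leme, and J.~Schneider, \emph{Optimal contextual pricing and extensions}, arXiv:2003.01703.

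\bibitem{MP} B.~Maurey and G.~Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. 58 (1976), 45--90.

\bibitem{LS} R.~Paes Leme and J.~Schneider, \emph{Contextual search via intrinsic volumes}, arXiv:1804.03195.

\bibitem{Pal} D.~P\'alv\"olgyi, \emph{Radon numbers grow linearly}, Discrete Comput. Geom. 68 (2022), 165--171.

\bibitem{Pis} G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle (1980--1981), Exp. No.~5.

\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{Combinatorics of random processes and sections of convex bodies}, Ann. of Math. (2) 164 (2006), 603--648.

\bibitem{Sar} K.~S.~Sarkaria, \emph{Tverberg's theorem via number fields}, Israel J. Math. 79 (1992), 317--320.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

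\bibitem{Tv} H.~Tverberg, \emph{A generalization of Radon's theorem}, J. London Math. Soc. 41 (1966), 123--128.

\bibitem{Vai} P.~M.~Vaidya, \emph{A new algorithm for minimizing convex functions over convex sets}, Math. Programming 73 (1996), 291--341.

\bibitem{VC} V.~N.~Vapnik and A.~Ya.~Chervonenkis, \emph{Necessary and sufficient conditions for the uniform convergence of means to their expectations}, Theory Probab. Appl. 26 (1981), 532--553.

\end{thebibliography}

\end{document}
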